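# Unknown simplicial meshes in the Helmholtz inverse problem: the sharp Lipschitz constant, and stability from one local experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover a potential that is piecewise constant on an unknown simplicial mesh with about $N$ cells. The values are unknown and may coincide on adjacent cells, and the frequency need not be small. In dimension $n\ge3$ we prove global Lipschitz stability with constant $\exp(CN^{1/n})$, and we show that the exponent $1/n$ is optimal. In dimension $n\ge2$ we prove Lipschitz stability from $O(N)$ scalar readings of one generic experiment, performed on an arbitrary boundary patch.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. A *potential* is a function $V\in L^\infty(\Omega;\mathbb C)$ such that $0$ is not a Dirichlet eigenvalue of $-\Delta+V$. The Helmholtz equation $\Delta u+\omega^2qu=0$ is the case $V=-\omega^2q$. Let $\Lambda_V$ be the Dirichlet-to-Neumann map, and put
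$$\varepsilon=\|\Lambda_V-\Lambda_{V'}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)} .$$
Pairings are bilinear. If $u,u'$ solve the equations with potentials $V,V'$, Alessandrini's identity reads
$$\langle(\Lambda_V-\Lambda_{V'})u,u'\rangle=\int_\Omega (V-V')uu'. \tag{1}$$

### Previous results

**Unknown meshes.** Beretta, de Hoop, Francini and Vessella [1] treat $n=3$, a small frequency and full boundary data. The values of $q$ lie in a known finite set and differ on adjacent tetrahedra. For small $\varepsilon$ they match the tetrahedra of the two meshes, with Hausdorff distance at most $C_0\varepsilon$. They give no growth rate for $C_0$.

Later Lipschitz estimates for unknown geometry concern inclusions:

- one polyhedral conductivity inclusion, from local data [2];
- potentials that are constant on disjoint balls, from finitely many measurements [3];
- one polygon together with its conductivity [4].

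Cârstea [5] derives Hölder stability from uniqueness for finite-dimensional analytic problems.

**Size of the constant.** For a *known* uniform partition into $N$ cells in dimension three, the best bounds I know for the Lipschitz constant are
$$\exp(cN^{1/5})\lesssim C_N\lesssim\exp(CN^{4/7}).$$
The upper bound is due to Beretta, de Hoop, Faucher and Scherzer [6]. The lower bound is due to Beretta, de Hoop and Qiu [7], following Mandache and Rondi [8].

**One experiment.** Alberti, Sanna and Santacesaria [9] show that one random experiment gives Lipschitz stability on compact subsets of finite-dimensional $C^2$ manifolds, under infinite-rank conditions. They verify these conditions for bounded perturbations of potentials, with full data and $n\geq3$. As reported in [9], Harrach has shown that one random local current determines piecewise polynomial conductivities on polyhedral subdivisions.

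### New results

A *mesh* is a finite family $\mathcal T$ of closed $n$-simplices, any two of which are disjoint or meet in a common face. Write $|\mathcal T|$ for their union. The hat function $\lambda_v$ of a vertex $v$ is affine on each simplex, equals $1$ at $v$, and vanishes at the other vertices.

For $0<h\le1$, call $\mathcal T$ an *$(h,\kappa)$-mesh* if:

1. every simplex has inradius at least $h$ and diameter at most $\kappa h$;
2. every $\lambda_v$ is $(\kappa/h)$-Lipschitz on $|\mathcal T|$ for the Euclidean distance.

It is a mesh *of $\Omega$* if $|\mathcal T|=\overline\Omega$. It then has $N\asymp h^{-n}$ cells. In this case condition 2 follows from condition 1 once $\kappa\ge\kappa_0(\Omega)$, because $|\nabla\lambda_v|\le 1/(2h)$ and Lipschitz domains are quasiconvex. So the meshes of [1] are included, with $h,\kappa$ determined by the a priori data there.

A *step function* on $\mathcal T$ is $p=\sum_Tp_T1_T$ with $p_T\in\mathbb C$. It has *contrast $c_0$* if $|p_T-p_S|\ge c_0$ whenever $T\ne S$ share a facet. We write $d_H$ for the Hausdorff distance.

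**Theorem 1.** *Let $n\ge3$. There is $C=C(\Omega,\kappa,M)$ with the following property. Let $V,V'$ be potentials bounded by $M$. Suppose $V-V'=p-p'$, where $p,p'$ are step functions on $(h,\kappa)$-meshes $\mathcal T,\mathcal T'$ contained in $\overline\Omega$.*

*(a) We have*
$$\|V-V'\|_{L^1(\Omega)}\le e^{C/h}\varepsilon .$$

*(b) Suppose also that $\mathcal T,\mathcal T'$ are meshes of $\Omega$, that $p,p'$ have contrast $c_0>0$, and that $\varepsilon<c_0e^{-C/h}$. Then there is a bijection $T\mapsto T'$ from $\mathcal T$ to $\mathcal T'$ with*
$$|p_T-p'_{T'}|+c_0\,d_H(T,T')\le e^{C/h}\varepsilon .$$

Part (a) needs no contrast, no list of values, no smallness of $\varepsilon$ or of the frequency, and no bound on the distance to the spectrum. It allows any common bounded background.

If the values lie in a $c_0$-separated set, part (b) forces $p_T=p'_{T'}$. This recovers the theorem of [1], now with constant $\exp(CN^{1/3})$.

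**Theorem 2 (sharpness).** *Let $V_0$ be a constant potential. There are $c,h_0>0$, depending on $\Omega,\kappa,V_0$, such that the following holds for every $(h,\kappa)$-mesh $\mathcal T$ of $\Omega$ with $h\le h_0$.*

*(a) There are step potentials $V\ne V'$ on $\mathcal T$ itself, arbitrarily close to $V_0$, with $\|V-V'\|_{L^1}\ge e^{c/h}\varepsilon$.*

*(b) For every sufficiently small $c_0>0$, depending on $h$, there are step potentials $V\neq V'$ of contrast $c_0$, with values in $V_0+c_0\{1,\dots,n+2\}$, on two arbitrarily small perturbations of $\mathcal T$, such that $c_0\max_Td_H(T,T')\ge e^{c/h}\varepsilon$.*

Thus the best constant in Theorem 1(a) satisfies $\log C_N\asymp N^{1/n}$, whether or not the mesh is known. For $n=3$, both exponents $1/5$ and $4/7$ are replaced by $1/3$.

For the local result, let $R_V$ be the inverse of $-\Delta+V$ with zero Dirichlet data. Let $\mathcal A$ be the set of all step potentials $V$, on all $(h,\kappa)$-meshes of $\Omega$, such that
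$$\|V\|_\infty\le M,\qquad \|R_V\|_{L^2\to L^2}\le M. \tag{2}$$
Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Fix linearly independent real Lipschitz functions $f_1,f_2,\dots$, compactly supported in $\Gamma$, whose span is $H^{1/2}$-dense among all such functions. Put $X_J=\operatorname{span}_{\mathbb R}(f_1,\dots,f_J)$.

**Theorem 3 (one local experiment).** *Let $n\ge2$. There are integers $J$ and $L\le C(\Omega,\kappa)h^{-n}$ such that, for Lebesgue-almost every $(f,g_1,\dots,g_L)\in X_J^{L+1}$, there is $C_*<\infty$ with*
$$\|V-V'\|_{L^1(\Omega)}\le C_*\max_{1\le l\le L}|\langle(\Lambda_V-\Lambda_{V'})f,g_l\rangle|\qquad\text{for all }V,V'\in\mathcal A .$$

Under a contrast assumption, Lemma 9 converts this into a Lipschitz estimate for the cells and their values. The order of $L$ is optimal, since a single mesh already carries $N$ unknown values. The numbers $J$ and $C_*$ come from compactness and are not explicit.

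### Method and credit

There are two main new ingredients. Proposition 4 recovers frequencies up to $\rho$ from complex geometrical optics solutions [10] with parameter $\tau\asymp\rho$. The usual pointwise remainder estimate requires $\tau\gtrsim\rho^{n/2}$; see [11, §3]. Proposition 8 is an inverse inequality for the difference of step functions on two *unrelated* meshes. It replaces the shape derivative of [1], and it stays uniform as contrasts vanish and the mesh ceases to be identifiable.

Averaging over the parameters of the special solutions is an idea of Haberman and Tataru [12]. Section 5 uses the classical combination of Runge approximation and singular solutions [13]. It also uses the principle from [9] that infinite rank makes one generic input sufficient. Here infinite rank has to be proved for local data and for limits that contain surface measures.

**Notation.** Potentials and step functions are extended by zero. Let $\widehat F(\xi)=\int Fe^{ix\cdot\xi}dx$ and
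$$\|F\|_{-1,\tau}^2=(2\pi)^{-n}\int\frac{|\widehat F(\xi)|^2}{\tau^2+|\xi|^2}\,d\xi .$$
For $n\ge3$ and $F\in L^1\cap L^2$, this is finite also at $\tau=0$. For $\tau>0$ it is the norm dual to $(\tau^2\|\varphi\|_2^2+\|\nabla\varphi\|_2^2)^{1/2}$. With $W=(\tau^2-\Delta)^{-1}F$,
$$\int F\varphi=\int(\tau^2W\varphi+\nabla W\cdot\nabla\varphi),\qquad \tau^2\|W\|_2^2+\|\nabla W\|_2^2=\|F\|_{-1,\tau}^2. \tag{3}$$

## 2. An estimate for arbitrary bounded potentials

**Proposition 4.** *Let $n\ge3$, let $V,V'$ be potentials bounded by $M$, and put $F=V-V'$. There are $C,\tau_0\geq1$, depending only on $\Omega$ and $M$, such that*
$$\|F\|_{-1,0}\le e^{C\tau}\varepsilon+C\|F\|_{-1,\tau}\qquad(\tau\ge\tau_0).$$

*Proof.* Fix balls with $\overline\Omega\subset B'\Subset B$, and a unit vector $\theta$. All constants are independent of $\theta$.

**Step 1: solutions.** Put $V_+=V$, $V_-=V'$ and
$$P_\pm=e^{\mp\tau\theta\cdot x}(-\Delta+V_\pm)e^{\pm\tau\theta\cdot x}=-\Delta-\tau^2\mp2\tau\theta\cdot\nabla+V_\pm .$$
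For $\varphi\in C_c^\infty(B)$, Plancherel's theorem and Poincaré's inequality give
$$\|(-\Delta-\tau^2\pm2\tau\theta\cdot\nabla)\varphi\|_2\ge2\tau\|\theta\cdot\nabla\varphi\|_2\ge c\tau\|\varphi\|_2 .$$
For large $\tau$ the same bound, with a smaller $c$, holds for $P_\pm^*$. By the Riesz representation theorem, $P_\pm$ has a linear right inverse $G_\pm$ on $L^2(B)$ of norm at most $C/\tau$.

Let $S=S^{n-1}\cap\theta^\perp$, with its invariant probability measure $d\eta$. For $\eta\in S$ set
$$e_\eta=e^{i\tau\eta\cdot x},\qquad r^\pm_\eta=-G_\pm(V_\pm e_\eta),\qquad u^\pm_\eta=e^{\pm\tau\theta\cdot x}(e_\eta+r_\eta^\pm).$$
Then $(-\Delta+V_\pm)u_\eta^\pm=0$ in $B$.

Write $Dr=(r,\tau^{-1}\nabla r)$. If $P_\pm r=f$ in $B$, interior elliptic estimates on balls of radius $1/\tau$ give
$$\begin{aligned}
\|Dr\|_{L^2(B')}&\le C\big(\|r\|_{L^2(B)}+\tau^{-2}\|f\|_{L^2(B)}\big),\\
\|Dr\|_{L^\infty(B')}&\le C\big(\tau^{n/2}\|r\|_{L^2(B)}+\tau^{-2}\|f\|_{L^\infty(B)}\big).
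\end{aligned} \tag{4}$$
In particular, $\eta\mapsto r^\pm_\eta$ is continuous into $C^1(\overline{B'})$, and $\|u^\pm_\eta\|_{H^1(\Omega)}\le e^{C\tau}$.

**Step 2: superpositions.** For $\|g\|_{L^2(S)}=1$, write $e[g]=\int e_\eta g(\eta)\,d\eta$, and define $r^\pm[g]$ likewise. Then
$$\|e[g]\|_\infty\le1,\qquad\|e[g]\|_{L^2(B)}\le C\tau^{1-n/2}.$$
To see the second bound, take $0\le\psi\in C_c^\infty$ with $\psi\ge1$ on $B$. The quadratic form $\int\psi|e[g]|^2$ has kernel $\widehat\psi(\tau(\eta-\eta'))$. Since $\dim S=n-2$, Schur's test bounds this form by $C\tau^{2-n}$.

By linearity, $r^\pm[g]=-G_\pm(V_\pm e[g])$. So (4) gives
$$\|Dr^\pm[g]\|_{L^2(B')}\le C\tau^{-n/2},\qquad\|Dr^\pm[g]\|_{L^\infty(B')}\le C .$$
Taking the supremum over $g$, we obtain
$$\int_S\Big|\int_{B'}f\,Dr^\pm_\eta\,dx\Big|^2d\eta\le C\tau^{-n}\|f\|_2^2,\qquad\sup_{x\in B'}\int_S|Dr_\eta^\pm(x)|^2d\eta\le C. \tag{5}$$
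The second bound also holds for $e_\eta$.

Let $b_\eta$ be any of the families $e_\eta,r^+_\eta,r^-_\eta$. Apply the first bound in (5) to $fD_jb_{\eta'}$, integrate in $\eta'$, and use the second bound. For all components $D_i,D_j$ of $D$, this gives
$$\iint\Big|\int_{B'}f\,D_ir^\pm_\eta\,D_jb_{\eta'}\,dx\Big|^2d\eta\,d\eta'\le C\tau^{-n}\|f\|_2^2. \tag{6}$$

Take $\chi\in C_c^\infty(B')$ equal to $1$ on $\Omega$, and use (3) with $\varphi=\chi r_\eta^\pm b_{\eta'}$. This expresses $\int Fr^\pm_\eta b_{\eta'}$ as a finite sum of integrals of the type in (6), each with $\|f\|_2\le C\tau\|F\|_{-1,\tau}$. Moreover,
$$e_\eta e_{\eta'}=u^+_\eta u^-_{\eta'}-r^+_\eta e_{\eta'}-e_\eta r^-_{\eta'}-r^+_\eta r^-_{\eta'} .$$
Hence (1) and (6) yield
$$\iint|\widehat F(\tau(\eta+\eta'))|^2d\eta\,d\eta'\le e^{C\tau}\varepsilon^2+C\tau^{2-n}\|F\|_{-1,\tau}^2. \tag{7}$$

**Step 3: averaging.** Average (7) over $\theta\in S^{n-1}$. The law of $\zeta=\eta+\eta'$ is then rotation invariant. We have $|\zeta|^2=2+2t$, where $t=\eta\cdot\eta'$ has density proportional to $(1-t^2)^{(n-4)/2}$. Therefore $\zeta$ has density
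$$c_n|\zeta|^{-2}(1-|\zeta|^2/4)^{(n-4)/2}\qquad(|\zeta|<2).$$
Keep only $|\zeta|\le1$ and substitute $\xi=\tau\zeta$. This produces a factor $\tau^{2-n}$ on the left, so
$$\int_{|\xi|\le\tau}|\widehat F|^2|\xi|^{-2}d\xi\le e^{C\tau}\varepsilon^2+C\|F\|_{-1,\tau}^2 .$$
For $|\xi|>\tau$, use $|\xi|^{-2}\le2(\tau^2+|\xi|^2)^{-1}$. ∎

## 3. Step functions on two unrelated meshes

In this section $n\ge2$. Unless stated otherwise, $h=1$ and constants depend only on $n$ and $\kappa$. A *slab* of width $w$ is the region between two parallel hyperplanes at distance $w$.

We use three elementary facts.

**(M1)** A unit ball meets at most $C$ simplices. Let $0<r\le1$. If $x\in T$, then $|T\cap B(x,r)|\ge cr^n$. If $y$ lies in a facet $A$, then $A\cap B(y,r)$ contains a point at distance at least $cr$ from the relative boundary $\partial A$.

These follow from volume counting and homothety.

**(M2)** Put $r_0=1/(\kappa(n+1))$. For each $x\in|\mathcal T|$ there is a vertex $v$ with $|x-v|\le\kappa$ and the following property. Every simplex $T$ meeting $B(x,r_0)$ has $v$ as a vertex, and coincides in this ball with the cone $v+[0,\infty)(T-v)$.

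Indeed, choose $v$ with $\lambda_v(x)\ge1/(n+1)$. Then $\lambda_v>0$ on $|\mathcal T|\cap B(x,r_0)$. So $v\in T$, and the ball misses the facet of $T$ opposite to $v$. The claim follows by convexity.

**(M3)** If $y$ lies in a facet $A$ and $\operatorname{dist}(y,\partial A)\ge r$, then $B(y,r/\kappa^2)$ meets no other facet.

Indeed, any other facet omits some vertex $v$ of $A$. The function $\lambda_v$ vanishes on that facet, while $\lambda_v(y)\ge r/\kappa$.

Consequently, if $x$ is at distance at least $r$ from the $(n-2)$-skeleton, then $B(x,r/(4\kappa^2))$ meets at most one facet, and meets it in a full hyperplane section.

The next lemma says that, for unions of cells, distance is controlled *linearly* by volume.

**Lemma 5.** *Let $E,E'$ be unions of simplices of two $(1,\kappa)$-meshes $\mathcal T,\mathcal T'$, and put $\alpha=1/(2\kappa)$. For every $x_0\in E$,*
$$\min\{\operatorname{dist}(x_0,E'),1\}\le C\int_{E\triangle E'}e^{-\alpha|z-x_0|}dz .$$

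*Proof.* Put $d=\min\{\operatorname{dist}(\cdot,E'),1\}$. Let $x$ maximize $d(x)e^{-\alpha|x-x_0|}$ over $E$, and put $m=|(E\triangle E')\cap B(x,1)|$. It suffices to prove $d(x)\le Cm$.

If $d(x)\ge r_0/4$, then $m\ge c$ by (M1). So assume $0<d(x)<r_0/4$. Let $v$ be the vertex of $\mathcal T$ given by (M2).

**Step 1: use maximality.** For small $t>0$, the point $x_t=x+t(x-v)$ lies in $E$. By maximality, $d(x_t)\le e^{t/2}d(x)$. If $y_t\in E'$ is nearest to $x_t$, then
$$d(x_t)-d(x)\ge|x_t-y_t|-|x-y_t|\ge t\,(x-v)\cdot\frac{x-y_t}{|x-y_t|}.$$
Along a sequence $t\to0$, the points $y_t$ converge to a point $y\in E'$ nearest to $x$. With $\nu=(x-y)/|x-y|$, we get $\nu\cdot(x-v)\le d(x)/2$. Hence the vector $e=v-y$ satisfies
$$\nu\cdot e\ge d(x)/2. \tag{8}$$

**Step 2: $e$ is almost tangent to $\partial E'$.** The set $\partial E'$ is the union of the facets that belong to exactly one simplex of $E'$. Let $A$ be such a facet containing $y$, with outer unit normal $\nu_A$. We claim that
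$$|\nu_A\cdot e|\le Cm. \tag{9}$$

Put $\ell(z)=\nu_A\cdot(z-y)$, so that $\ell(v)=\nu_A\cdot e$. By (M1) and (M3), there is a ball $B(y',2r_1)\subset B(x,r_0)$, with $y'\in A$ and $r_1\ge c$, in which $E'$ coincides with $\{\ell\le0\}$.

Let $s=r_1/(\kappa+1)$ and $\Psi(z)=z+s(z-v)$. This dilation maps $B(y',r_1)$ into $B(y',2r_1)$, and
$$\ell(\Psi z)=(1+s)\ell(z)-s\ell(v).$$
Consider the points $z\in B(y',r_1)$ for which $\ell(z)$ lies strictly between $0$ and $s\ell(v)/(1+s)$. Since $s|\ell(v)|\le r_1$, they form a set of volume at least $c|\ell(v)|$.

For such $z$, exactly one of $z,\Psi z$ lies in $E'$. By (M2), either both lie in $E$ or neither does. So one of them lies in $(E\triangle E')\cap B(x,1)$. Since $\Psi$ expands volume, the set of such $z$ has volume at most $2m$. This proves (9).

**Step 3: conclude.** Let $\mathcal C$ be the cone that coincides with $E'-y$ near $0$. It has three properties:

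- $\mathcal C\subset\{z:z\cdot\nu\le0\}$, because $y$ is nearest to $x$;
- $\partial\mathcal C$ lies in the at most $C$ hyperplanes $\nu_A^\perp$ from Step 2;
- $\mathcal C$ contains a unit ball $B_*\subset B(0,\kappa)$, namely the translated inball of a simplex of $E'$ containing $y$.

Put $t=2\kappa/(\nu\cdot e)$. For $z\in B_*$ we have $z+te\notin\mathcal C$. So the segment $[z,z+te]$ meets some $\nu_A^\perp$, and (9) gives $|\nu_A\cdot z|\le Ctm$.

Thus at most $C$ slabs of width $Ctm$ cover $B_*$. Hence $tm\ge c$, that is, $\nu\cdot e\le Cm$. Now use (8). ∎

Let $F=p-p'$, where $p,p'$ are step functions on $\mathcal T,\mathcal T'$. For $z\in\mathbb Z^n$ put
$$Q_z=z+[0,1)^n,\qquad m_z=\|F\|_{L^1(Q_z)},\qquad m^*_z=\sum_{z'}e^{-\alpha|z-z'|}m_{z'} .$$
Young's inequality gives $\|m^*\|_{\ell^2}\le C\|m\|_{\ell^2}$.

**Lemma 6.** *For each $z$ there are finitely many slabs $S_i$, of widths $w_i$, and numbers $a_i\ge0$ such that*
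$$|F|\le\sum_ia_i1_{S_i}\quad\text{a.e. on }Q_z,\qquad\sum_ia_iw_i\le Cm_z^* .$$

*Proof.* Treating separately the positive and negative parts of the real and imaginary parts, we may assume $p,p'\ge0$. Let $E_t$ and $E_t'$ be the unions of the simplices on which $p>t$ and $p'>t$, respectively. Then $|F|=\int_0^\infty1_{E_t\triangle E'_t}\,dt$ almost everywhere, and only finitely many pairs $(E_t,E'_t)$ occur.

Put $\delta_t=C\int_{E_t\triangle E_t'}e^{-\alpha|x-z|}dx$, with $C$ large. If $\delta_t\ge1$, one slab of width $\delta_t$ covers $Q_z$. If $\delta_t<1$, Lemma 5 shows that each point of $Q_z\cap(E_t\triangle E_t')$ is within $\delta_t$ of a facet of one of the meshes. By (M1), this set is then covered by $C$ slabs of width $2\delta_t$. Finally, $\int_0^\infty\delta_t\,dt\le Cm_z^*$. ∎

**Lemma 7.** *Suppose $F=a_0+a_11_{\{\ell_1>0\}}+a_21_{\{\ell_2>0\}}$ on $B(0,8)$, where $\ell_1,\ell_2$ are affine with unit gradients. Let $\Theta$ be the supremum of $|\int F\varphi|$ over $\varphi\in C_c^\infty(B(0,8))$ with $\|\varphi\|_{H^1}\le1$. Then $\|F\|_{L^1(B(0,1))}\le C_n\Theta$.*

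*Proof.* If $F$ is constant on a unit ball inside $B(0,8)$, that constant is $O(\Theta)$. If one of the two hyperplanes misses $B(0,3)$, every essential value of $F$ in $B(0,1)$ is taken on such a ball, and we are done.

Otherwise, replace $\ell_2$ by $-\ell_2$ if necessary, adjusting $a_0,a_2$, so that $\nabla\ell_1\cdot\nabla\ell_2\ge0$. Rotate so that $e_n$ bisects the two gradients. Then $\partial_n\ell_i\ge1/\sqrt2$ and $|\ell_i(0)|<3$. The hyperplanes are graphs $x_n=g_i(x')$, with $|g_i|<6$ for $|x'|\le1$.

The unit ball centered at $6e_n$ lies above both graphs, and the one centered at $-6e_n$ lies below both. Hence $|a_0|+|a_1+a_2|\le C\Theta$, and
$$F=a_1\big(1_{\{\ell_1>0\}}-1_{\{\ell_2>0\}}\big)+O(\Theta)\quad\text{uniformly}.$$

Test with $\psi(x')\chi(x_n)$, where $\psi\in C_c^\infty(\{|x'|<1\})$ and $\chi\in C_c^\infty(-7,7)$ equals $1$ on $[-6,6]$. This gives $|\int a_1(g_2-g_1)\psi\,dx'|\le C_\psi\Theta$. Since $a_1(g_2-g_1)$ is affine, $n$ fixed choices of $\psi$ control all its coefficients. Thus $|a_1|\int_{|x'|<1}|g_2-g_1|\le C\Theta$, which proves the lemma. ∎

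**Proposition 8.** *Let $F=p-p'$, where $p,p'$ are step functions on two $(h,\kappa)$-meshes contained in $\overline\Omega$. With $C=C(\Omega,\kappa)$,*
$$\|F\|_{-1,\tau}\le C(\tau h)^{-1/2}\|F\|_{-1,1/h}\qquad(\tau\ge1/h), \tag{10}$$
$$\|F\|_{L^1}\le Ch^{-1}\|F\|_{-1,1/h}, \tag{11}$$
$$\|F\|_{L^1(B(x,r))}\le C(r/h)^{n-1}\|F\|_{L^1}\qquad(x\in\mathbb R^n,\ r>0). \tag{12}$$

*Proof.* First rescale to $h=1$. We show that
$$\|m\|_{\ell^2}\le C\|F\|_{-1,1}. \tag{13}$$

For $r<1$, let $Z_r$ be the $r$-neighborhood of the union of the two $(n-2)$-skeleta. The set $Z_r\cap Q_z$ is covered by $Cr^{2-n}$ balls of radius $2r$. It therefore meets any slab of width $w$ in volume at most $Crw$. Lemma 6 gives
$$\|F\|_{L^1(Q_z\cap Z_r)}\le Crm_z^* .$$

Cover $Q_z\setminus Z_r$ by $C_r$ balls $B(x,s)$ centered in this set, with $s=r/(32\kappa^2)$. By (M3), a rescaled Lemma 7 applies in each $B(x,8s)$. Let $W=(1-\Delta)^{-1}F$, and let $Q_z^*$ be the $1$-neighborhood of $Q_z$. Using (3), we obtain
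$$m_z\le Crm^*_z+C_r\|W\|_{H^1(Q_z^*)} .$$
Take $\ell^2$ norms, and fix $r$ small enough to absorb the first term. This proves (13).

Next, for every hyperplane $\Pi$ and every $\tau\ge1$, the one-dimensional trace inequality on normal segments of length $1/\tau$ gives
$$\int_{\Pi\cap Q_z}|\varphi|^2\le C\tau^{-1}\int_{Q^*_z}(\tau^2|\varphi|^2+|\nabla\varphi|^2).$$
Slice the slabs of Lemma 6 into hyperplanes. It follows that
$$\int_{Q_z}|F\varphi|\le C\tau^{-1/2}m_z^*\Big(\int_{Q_z^*}(\tau^2|\varphi|^2+|\nabla\varphi|^2)\Big)^{1/2}.$$
Summing in $z$ gives $\|F\|_{-1,\tau}\le C\tau^{-1/2}\|m\|_{\ell^2}$. Together with (13), this is (10) at unit scale.

A slab of width $w$ meets a ball of radius $r$ in volume at most $Cwr^{n-1}$. So Lemma 6 gives (12) for $r\le1$, and (12) is trivial for $r>1$.

To undo the scaling, note that $F_h(x)=F(hx)$ satisfies $\|F_h\|_{-1,\tau h}=h^{-n/2-1}\|F\|_{-1,\tau}$. This gives (10), and (12) rescales directly. The support of $F_h$ meets at most $Ch^{-n}$ cubes. By Cauchy–Schwarz and (13),
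$$\|F\|_{L^1}=h^n\|F_h\|_{L^1}\le Ch^{n/2}\|F_h\|_{-1,1}=Ch^{-1}\|F\|_{-1,1/h}. \qquad∎$$

**Lemma 9.** *Let $p,p'$ be step functions of contrast $c_0$ on $(h,\kappa)$-meshes $\mathcal T,\mathcal T'$ of $\Omega$. Put $m=\|p-p'\|_{L^1}/(c_0h^n)$. If $m\le c(n,\kappa)$, there is a bijection $T\mapsto T'$ with*
$$|p_T-p'_{T'}|\le Cc_0m,\qquad d_H(T,T')\le Chm .$$

*Proof.* Scale to $h=c_0=1$. Given $T$, use (M1) to choose $T'$ with $|T\cap T'|\ge c$. Then $|p_T-p'_{T'}|\le Cm\le1/2$. The convex set $T\cap T'$ has diameter at most $\kappa$, so it contains a ball $B(y,c)$.

The set $T\setminus T'$ is covered by the sets
$$K_A=T\cap\{y+s(a-y):a\in A,\ s>1\},$$
where $A$ runs over the facets of $T'$. By convexity, only points $a\in A\cap T$ contribute.

Suppose $K_A\neq\emptyset$. Let $1+\sigma$ be the largest value of $s$ that occurs, and let $a$ be a corresponding point of $A$. Then $\sigma\le C$ and
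$$|K_A|\le C\sigma\,\mathcal H^{n-1}(A\cap T).$$
The simplex $T$ contains $B(y,c)$ and the point $y+(1+\sigma)(a-y)$, so it contains a ball $B(a,c\sigma)$. In particular $a\in\Omega$. Hence $T'$ has a neighbor $T''\in\mathcal T'$ across $A$.

Let $w$ be the vertex of $T''$ opposite to $A$. The convex set $T\cap T''$ contains $A\cap T$. It also contains a point $a+c'\sigma(w-a)$, whose height over $A$ is at least $c'\sigma$. Therefore $|K_A|\le C|T\cap T''|$. On $T\cap T''$ we have $|p-p'|\ge1/2$, so $|K_A|\le Cm$.

Interchanging the roles of $T$ and $T'$, we get $|T\triangle T'|\le Cm$. For small $m$, this makes $T\mapsto T'$ injective. By symmetry the two meshes have the same number of cells, so the map is bijective. Lemma 5, applied to $T$ and $T'$ in both orders, gives $d_H(T,T')\le Cm$. ∎

## 4. The sharp constant

**Proof of Theorem 1.** Put $F=V-V'$, and take $\tau=K/h$ with $K\ge\tau_0$. Proposition 4 and (10) give
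$$\|F\|_{-1,0}\le e^{CK/h}\varepsilon+CK^{-1/2}\|F\|_{-1,0}.$$
Fix $K=K(\Omega,\kappa,M)$ large enough to absorb the last term. Then (11) gives
$$\|F\|_{L^1}\le Ch^{-1}e^{CK/h}\varepsilon,$$
which proves (a). Part (b) follows from (a) and Lemma 9, after increasing $C$. ∎

**Proof of Theorem 2.** Let $V,V'$ be within $t$ of $V_0$ in $L^\infty$, with $t$ small. Let $u,u'$ be corresponding solutions whose boundary values have unit $H^{1/2}$ norm. Let $u_0,u_0'$ solve the equation for $V_0$ with the same boundary values.

By interior analyticity estimates, there is a fixed ball $B\Subset\Omega$ on which $u_0u_0'$ differs from its Taylor polynomial of degree $k$ by at most $C2^{-k}$. Resolvent perturbation and interior regularity give $\|uu'-u_0u_0'\|_{L^\infty(B)}\le Ct$.

Suppose that $t\le2^{-k}$, and that $F=V-V'$ is supported in $B$ and annihilates all polynomials of degree at most $k$. Then (1) gives
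$$\varepsilon\le C2^{-k}\|F\|_{L^1}. \tag{14}$$

For small $h$, the ball $B$ contains at least $ch^{-n}$ simplices, and the supports of at least $ch^{-n}$ hat functions. Choose $k=\lfloor c'/h\rfloor$, with $c'$ so small that both numbers exceed $\binom{k+n}{n}$.

(a) By linear algebra, some nonzero real step function $F$ supported in $B$ has vanishing moments up to degree $k$. Multiply it by a small constant, and apply (14) to $V=V_0+F$ and $V'=V_0$.

(b) Each simplex has at most $n+1$ neighbors across facets. Color the simplices with $1,\dots,n+2$ so that neighbors have different colors.

Move the vertices whose hat functions are supported in $B$, by the map $\mathrm{id}+\sum_va_v\lambda_v$. For small $a=(a_v)$, this is a bi-Lipschitz homeomorphism of $\overline\Omega$. It produces an $(h/2,4\kappa)$-mesh with cells $T_a$ and coloring $p_a$.

The moments of $p_a$ depend continuously on $a$. By the Borsuk–Ulam theorem, every small sphere about $0$ contains a point $a$ for which $p_a$ and $p_{-a}$ have the same moments up to degree $k$.

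Take $V=V_0+c_0p_a$ and $V'=V_0+c_0p_{-a}$, with $(n+2)c_0\le2^{-k}$. Then $V\ne V'$, and
$$\|V-V'\|_{L^1}\le Cc_0\sum_T|T_a\triangle T_{-a}|\le Cc_0h^{-1}\max_Td_H(T_a,T_{-a}).$$
Now apply (14). ∎

## 5. One experiment on an arbitrary patch

We prove Theorem 3. Constants may now depend on $h$. The plan is to compactify the set of normalized differences, show that every limit is seen with infinite rank, and count dimensions.

### 5.1. Limits of normalized differences

Let $u_V^j$ be the solution with potential $V$ and boundary value $f_j$. We use the global boundedness and Hölder estimates for the Dirichlet Laplacian on a Lipschitz domain [14, Theorems 8.16 and 8.29], with $Vu$ moved to the right-hand side and the usual bootstrap. For potentials satisfying (2), they give $\|R_V\|_{L^n\to L^\infty}\le C$, and an exponent $\beta=\beta(\Omega)\in(0,1/n]$ such that
$$\|u_V^j\|_{C^\beta(\overline\Omega)}\le C_j,\qquad\|u^j_V-u^j_{V'}\|_\infty\le C_j\|V-V'\|_{L^1}^{1/n}. \tag{15}$$
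The second bound uses $u_V^j-u_{V'}^j=R_V((V'-V)u^j_{V'})$.

Consider the triples
$$\Big(V,\ V',\ \mu=\frac{V-V'}{\|V-V'\|_{L^1}}\,dx\Big),\qquad V\ne V'\in\mathcal A. \tag{16}$$
Let $\mathcal S$ be their closure, using $L^1$ for the potentials and the weak-* topology for measures on $\overline\Omega$. The number of simplices is bounded, so $\mathcal S$ is compact and metrizable. The bounds (2) pass to the limit, by dominated convergence and the Fredholm alternative.

For $s=(V,V',\mu)\in\mathcal S$, put
$$b_{ij}(s)=\int u_V^iu_{V'}^j\,d\mu .$$
By (15), these functions are continuous on $\mathcal S$.

**Lemma 10.** *Let $(V,V',\mu)\in\mathcal S$. Then $\mu\ne0$ and $|\mu|(\partial\Omega)=0$. There are finitely many distinct hyperplanes $\Pi_i$, whose union contains $\partial\Omega$, such that $\mu$ is the sum of:*

- *a volume density that is constant on each component ("chamber") of $\Omega\setminus\bigcup\Pi_i$;*
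- *a bounded surface density on $\bigcup\Pi_i$.*

*Proof.* Take a sequence of triples (16) converging to the given one, with measures $\mu_k$. Passing to a subsequence, we may assume that the simplices of both meshes converge. The limit simplices are nondegenerate. Let the $\Pi_i$ be the hyperplanes of their facets.

On a ball compactly contained in a chamber, the density of $\mu_k$ is constant for all large $k$. So $\mu$ has constant density on each chamber. By (12), $|\mu|(B(x,r))\le Cr^{n-1}$. So the restriction of $\mu$ to $\bigcup\Pi_i$ has bounded surface density.

Let $x\in\partial\Omega$ lie outside the limit $(n-2)$-skeleta. By (M3), for large $k$ a fixed ball about $x$ meets only one facet of each mesh, and that facet lies in $\partial\Omega$. On the half of this ball inside $\Omega$, the density of $\mu_k$ is therefore constant, and it is bounded uniformly in $k$. So $\mu$ has no surface part near $x$. The skeleta have zero surface measure, and hence $|\mu|(\partial\Omega)=0$.

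Finally, suppose $\mu=0$. Then $\widehat\mu_k\to0$ pointwise and boundedly. Split the frequencies at $|\xi|=\tau$, and fix $\tau$ large. By (10),
$$\|\mu_k\|^2_{-1,1/h}\le o(1)+2\|\mu_k\|_{-1,\tau}^2\le o(1)+\tfrac12\|\mu_k\|^2_{-1,1/h}.$$
This contradicts (11), since $\|\mu_k\|_{L^1}=1$. ∎

### 5.2. Infinite rank

**Lemma 11.** *For every $s\in\mathcal S$, the matrix $(b_{ij}(s))_{i,j\ge1}$ has infinite rank.*

*Proof.* By Lemma 10 and the trace theorem, restriction from $H^1(\Omega)$ to $L^2(|\mu|)$ is bounded. Let $Y_V$ be the closed complex span of the $u_V^j$ in $L^2(|\mu|)$. It suffices to show that the form $\int uu'\,d\mu$ has infinite rank on $Y_V\times Y_{V'}$.

**Step 1: an accessible part of $\mu$.** Choose a ball $B_\Gamma$, centered on $\Gamma$ and meeting only one $\Pi_i$, such that $B_\Gamma\cap\partial\Omega\subset\Gamma$. Then $B_\Gamma\cap\Omega$ is a half-ball inside a chamber $D_0$.

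*Case 1: $\mu\ne0$ on $D_0$.* Put $B=B_\Gamma$, and let $B^-$ be its open half outside $\Omega$.

*Case 2: $\mu=0$ on $D_0$.* Let $U$ be the component of $\Omega\setminus\operatorname{supp}\mu$ that contains $D_0$. It contains every chamber that it meets.

Call a ball in $\Omega$ *simple* if it is centered on one $\Pi_i$ and meets no other. Removing the pairwise intersections of the $\Pi_i$ does not disconnect $\Omega$. So any two chambers are joined by a chain of chambers and simple balls.

Some simple ball $B$ has one open half $B^-$ in $U$ and satisfies $\mu|_B\ne0$. Otherwise, following chains, $U$ would contain all chambers and all simple balls. Lemma 10 would then force $\mu=0$, a contradiction.

In both cases, choose coordinates with $B^-=B\cap\{x_n<0\}$. Then
$$\mu|_B=g\,dS|_{\{x_n=0\}}+\gamma\,1_{\{x_n>0\}}dx,$$
where $g$ is bounded, $\gamma$ is constant, and they do not both vanish.

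**Step 2: Runge approximation.** By density of the span of the $f_j$, the space $Y_V$ contains every solution whose boundary value is Lipschitz and compactly supported in $\Gamma$. We claim that in Case 2 it also contains $R_V\psi$ for every $\psi\in C_c^\infty(U)$.

Suppose $k\in L^2(|\mu|)$ annihilates $Y_V$. Let $z\in H_0^1(\Omega)$ solve $(-\Delta+V)z=k|\mu|$. The functional
$$\varphi\mapsto\int_\Omega(\nabla z\cdot\nabla\varphi+Vz\varphi)-\int k\varphi\,d|\mu|$$
is bounded on $H^1(\Omega)$ and depends only on the trace of $\varphi$. It vanishes on every $u_V^j$, and hence on $C_c^\infty(B_\Gamma)$.

Since $|\mu|(B_\Gamma)=0$, the zero extension of $z$ solves the homogeneous equation in the connected open set $U\cup B_\Gamma$. It vanishes on a half-ball. Unique continuation for bounded potentials gives $z=0$ in $U$. Therefore
$$\int k\,R_V\psi\,d|\mu|=\int_\Omega z\psi=0 .$$
The claim follows by the Hahn–Banach theorem. The same argument applies to $V'$.

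**Step 3: concentrating solutions.** Let $\Phi$ be the fundamental solution of the Laplacian. Cut off $\partial_n^3\Phi(x+e_n)$ near its pole. This gives a smooth real function $w$ with
$$\operatorname{supp}\Delta w\subset B(-e_n,\tfrac12),\qquad w(0)\ne0,\qquad|w|+|\nabla w|\le C(1+|x|)^{-n-1}.$$

Fix any integer $r\geq1$ and distinct points $a_1,\dots,a_r\in B\cap\{x_n=0\}$. If $g\ne0$, choose them to be Lebesgue points of $g$ at which $g$ is nonzero. Take $\chi\in C_c^\infty(B)$ equal to $1$ near these points. For small $\delta>0$, set
$$w_i=w\Big(\frac{x-a_i}\delta\Big),\qquad\rho_i=V\chi w_i-2\nabla\chi\cdot\nabla w_i-(\Delta\chi)w_i,\qquad u_i=\chi w_i-R_V\rho_i .$$
Then $(-\Delta+V)u_i=-\chi\Delta w_i$ in $\Omega$, and the right side is compactly supported in $B^-$. By Step 2, $u_i\in Y_V$ in both cases. Define $u_i'\in Y_{V'}$ in the same way.

The functions $\delta^{-n/2}\rho_i$ are bounded in $L^2$ and tend weakly to $0$ as $\delta\to0$. Since $R_V:L^2\to H^1_0$ is compact,
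$$\|u_i-\chi w_i\|_{L^2(|\mu|)}+\|u'_i-\chi w_i\|_{L^2(|\mu|)}=o(\delta^{n/2}).$$

Put $d=n-1$ if $g\ne0$, and $d=n$ otherwise. Then $\|\chi w_i\|_{L^2(|\mu|)}=O(\delta^{d/2})$. By scaling and the decay of $w$, the matrix $\delta^{-d}\int u_iu_j'\,d\mu$ converges to a diagonal matrix. Its diagonal entries are
$$g(a_i)\int_{\{x_n=0\}}w^2\,dS\quad\text{if }g\ne0,\qquad\qquad\gamma\int_{\{x_n>0\}}w^2\,dx\quad\text{if }g=0 .$$
These are nonzero, so the rank is at least $r$. ∎

### 5.3. Proof of Theorem 3

**A covering bound.** Consider a triple (16). Each simplex of one mesh meets at most $C(n,\kappa)$ simplices of the other. Each intersection is a convex polytope with at most $2n+2$ facets. Triangulating these intersections, we can write
$$\mu=\sum_{i\le Ch^{-n}}c_i\nu_i,\qquad\sum_i|c_i|=1,$$
where $\nu_i$ is the uniform probability measure on a simplex.

For $\varphi\in C^\beta$, the average $\int\varphi\,d\nu_i$ is $\beta$-Hölder in the vertices of that simplex, however thin it is. This follows by pulling the average back to the standard simplex. Also, $V$ and $V'$ depend Lipschitz continuously in $L^1$ on their vertices and values.

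After padding with zero coefficients, each triple (16) is thus described by $D\le C(\Omega,\kappa)h^{-n}$ bounded real parameters. By (15), every $b_{ij}$ is $\beta$-Hölder in these parameters.

For $s\in\mathcal S$, define
$$B_s:\mathbb R^J\to\mathbb C^J,\qquad(B_st)_j=\sum_{i\le J}t_ib_{ij}(s).$$
For every $J$ and $0<\eta<1$, the set $\{B_s:s\in\mathcal S\}$ therefore has an $\eta$-net with at most $C_J\eta^{-D/\beta}$ elements. The exponent does not depend on $J$.

**Choice of $L$ and $J$.** Put $L=\lfloor D/\beta\rfloor+1$. The sets
$$\{s\in\mathcal S:\operatorname{rank}(b_{ij}(s))_{i,j\le J}\ge L\}$$
are open and increase with $J$. By Lemma 11 they cover $\mathcal S$. By compactness, we can fix $J$ for which this set is all of $\mathcal S$. Every $B_s$ then has real rank at least $L$, and its $L$-th singular value is bounded below uniformly in $s$.

**Choice of the input.** For each $s$, the set $\{t:|t|\le1,\ |B_st|\le\eta\}$ has measure at most $C\eta^L$. Using the net, we see that the part of $\bigcup_s\ker B_s$ in the unit ball has outer measure at most $C\eta^{L-D/\beta}$. This tends to $0$ with $\eta$.

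Hence, for almost every $t\in\mathbb R^J$, the compact set $K_t=\{B_st:s\in\mathcal S\}$ does not contain $0$.

**Choice of the readings.** Fix such a $t$. The set $K_t$ has $\eta$-nets with at most $C\eta^{-D/\beta}$ elements. Its elements $y$ satisfy $|y|\ge c$. So, for each $y\in K_t$, the set
$$\{(t^1,\dots,t^L)\in(\mathbb R^J)^L:\ |t^l|\le1,\ |t^l\cdot y|\le\eta\ \text{ for all }l\}$$
has measure at most $C\eta^L$. The same covering argument and compactness show that, for almost every $(t^1,\dots,t^L)$,
$$\min_{s\in\mathcal S}\max_{l\le L}|t^l\cdot B_st|>0. \tag{17}$$
Condition (17) is open in $(t,t^1,\dots,t^L)$. By Fubini's theorem it holds almost everywhere.

Put $f=\sum_it_if_i$ and $g_l=\sum_jt^l_jf_j$. For a triple (16), identity (1) gives
$$t^l\cdot B_st=\frac{\langle(\Lambda_V-\Lambda_{V'})f,g_l\rangle}{\|V-V'\|_{L^1}} .$$
So (17) is the assertion of Theorem 3. ∎
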